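\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newcommand{\pat}{\partial_t}
\newcommand{\pt}{\tilde\partial_t}
\newcommand{\te}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gt}{\Gamma_k^{(2)}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\begin{document}

\centerline{\Large\bf Fixed point of the Yang-Mills coupling}
\centerline{\Large\bf -- a global solution of the flow equation --}

\vspace{.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the background-field flow of four-dimensional Yang-Mills theory, in the $W_k(F^2)$ truncation with the spectrally adjusted exponential cutoff, has an interacting fixed point for every compact simple gauge group. All powers of $F^2$ are retained, the color projection is exact, and no series is resummed. The scaling solution exists for all magnetic field strengths. Its coupling obeys $1.7<C_A\alpha_*<19.6$, with $\alpha_*<8.6$ for SU(2) and $\alpha_*<5.5$ for SU(3).
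\end{abstract}

\section{Introduction and Summary}

Whether the Yang-Mills coupling can stop running at a finite value is a question beyond perturbation theory. The flow equation for the effective average action \cite{Wet} turns it, within a given truncation, into a question about a differential equation. Here we answer it for the truncation in which the gauge-invariant part of the action is an arbitrary function of the squared field strength,
\begin{equation}
\Gamma_k^{\rm inv}=\int W_k(\theta),\qquad \theta=\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}.
\label{trunc}
\end{equation}

\head{Earlier work.}
Reuter and Wetterich \cite{RW} derived a flow equation for $W_k$ and studied its polynomial truncations. Gies \cite{Gies} included the terms $\sim\pat\Gt$ that appear when the cutoff follows the spectrum of the Hessian (see also \cite{LP}). He obtained an infrared fixed point with $\alpha_*\simeq11.3$ for SU(2) and $\alpha_*\in[5.7,9.7]$ for SU(3). The calculation was extended to higher dimensions and SU(5) in \cite{Gies2}, and to quarks and finite temperature in \cite{BG}.

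These results rest on three approximations made within the truncation \eqref{trunc}.
\begin{itemize}
\item[(a)] The couplings of $\theta^2,\theta^3,\dots$ are set to zero on the right-hand side, and only their scale derivatives are kept.
\item[(b)] The resulting divergent series for the anomalous dimension is replaced by its leading-growth part, which is Borel resummed. That part omits, for instance, the largest contribution to the two-loop coefficient.
\item[(c)] Beyond SU(2), the color projection is replaced by a scan over directions in the Cartan subalgebra.
\end{itemize}
To our knowledge, it has remained open whether the flow equation for $W_k$ itself has a fixed point at nonzero coupling.

\head{Global solutions.}
In scalar theories, fixed points are singled out by requiring the potential to exist for all field values \cite{Felder,Morris}. The same criterion has been used for $f(R)$ gravity \cite{DSZ} and for nonlinear electrodynamics \cite{GS}. We apply it to Yang-Mills theory. For every value of the coupling, the fixed-point equation has exactly one solution that is smooth at zero field. The coupling therefore serves as a shooting parameter, and we control the shooting with explicit comparison functions.

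\head{Results.}
Let $d_A$ be the dimension of the gauge group and $C_A$ its adjoint Casimir, with $C_A=N$ for SU($N$). The dimensionless Lagrangian $w(\te)$ and its flow, Eq.~\eqref{flow}, are defined in Sect.~\ref{setting}.

\medskip
\noindent{\bf Theorem.} {\it For every compact simple gauge group, the flow equation \eqref{flow} has a fixed point with $\eta=0$ at a finite coupling $\alpha_*>0$. The scaling solution $w_*$ is smooth on $0\le\te<\infty$ and satisfies
\begin{equation}
\dot w_*(0)=1,\qquad \ddot w_*>0,\qquad \dot w_*(\infty)<\infty,\qquad
\ddot w_*(0)=\frac{11\,C_A}{3(3d_A+1)}.
\label{shape}
\end{equation}
Every smooth global fixed point with $\eta=0$, $\alpha_*>0$ and $\ddot w_*>0$ obeys
\begin{equation}
\frac{1.7}{C_A}<\alpha_*<\frac{19.6}{C_A},\qquad
\alpha_*<8.6\ \text{ for SU(2)},\qquad \alpha_*<5.5\ \text{ for SU(3)}.
\label{bounds}
\end{equation}}

\noindent
None of the approximations (a)--(c) is used. The theorem concerns the truncated flow, with the gauge-fixing and ghost sectors treated as in \cite{Gies}. We do not prove that the fixed point is unique or infrared attractive.

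Sect.~\ref{setting} sets up the flow equation, and Sect.~\ref{fpe} reduces its fixed-point condition to a first-order system. The theorem is proved in Sect.~\ref{shoot}. Sect.~\ref{role} shows that the spectral adjustment is necessary for the result and discusses the connection to asymptotic freedom. The appendices contain the required inequalities, all of which can be checked by hand.

\section{Flow equation for Yang-Mills theory}
\label{setting}

We follow the conventions of \cite{Gies} in four dimensions. The action consists of \eqref{trunc} and the classical gauge-fixing and ghost terms, and the classical field is identified with the background field. The regulator is $R_k=\Gt/(e^y-1)$ with $y=\Gt/(Z_kk^2)$. This gives
\begin{equation}
\pat\Gamma_k=\frac12\,{\rm STr}\Big[(2-\eta)h(y)+\frac{\pat\Gt}{\Gt}\big(g(y)-h(y)\big)\Big],
\quad h(y)=\frac{y}{e^y-1},\quad g(y)=e^{-y}.
\label{erg}
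\end{equation}
For transverse modes, $Z_k=W_k'(0)$ and $\eta=-\pat\ln Z_k$. For longitudinal modes and ghosts, $y$ has the spectrum of $-D^2/k^2$, and neither $\eta$ nor $\pat\Gt$ contributes. With the bare coupling $\bar g$, we define
\[
\te=\frac{\bar g^2\theta}{k^4},\qquad
w(\te)=\frac{\bar g^2W_k}{Z_kk^4},\qquad
G=\frac{\bar g^2}{2(4\pi)^2Z_k}=\frac{\alpha}{8\pi}.
\]
Dots denote $\te$ derivatives. Thus $\dot w(0)=1$ and $\pat G=\eta G$. The scale derivative at fixed $\theta$ is $\pt=\pat-4\te\partial_\te$. Two constants occur throughout:
\[
\lambda=\int_0^\infty\! y\,h\,dy=2\zeta(3)\simeq2.404114,\qquad
c=\int_0^\infty\! y\,(h-g)\,dy=\lambda-1 .
\]

The traces are evaluated on a covariantly constant magnetic field with color direction $n^a$, using the spectra of \cite{RW,Gies}. Let $\nu_l$ be the eigenvalues of $n^aT^a$ in the adjoint representation, and let $b_l=|\nu_l|\sqrt{2\te}$. For $f=h,g$, put
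\begin{equation}
\sigma_f(b)=2b\sum_{j=0}^\infty\int_{(2j+1)b}^\infty f\,dy,\qquad
n_f(b)=2b\int_{-b}^{b}f\,dy .
\label{landau}
\end{equation}
The first expression is the sum over Landau levels. The second comes from the spin coupling and contains the Nielsen-Olesen mode \cite{NO}. It is real and finite, because $\Gt+R_k=Z_kk^2y/(1-e^{-y})$ is positive for all real $y$. Per volume and in units of $k^4/(4\pi)^2$, the scalar and transverse traces are
\begin{equation}
S_f(\te)=\Big\langle\sum_l\sigma_f(b_l)\Big\rangle,\qquad
T_f(\te)=\Big\langle\sum_l\big(3\sigma_f+n_f\big)(b_l)\Big\rangle .
\end{equation}
The brackets denote the uniform average over the unit vector $n^a$. This average is the exact projection onto functions of $\theta$ (App.~\ref{color}).

Three contributions enter Eq.~\eqref{erg}.
\begin{itemize}
\item Longitudinal modes and ghosts together give $-2S_h(\te)$.
\item Transverse eigenvalues carry a factor $\dot w$. Their trace is therefore $T_f(U)/\dot w^2$ with $U=\dot w^2\te$, and $\pat\Gt/\Gt=\pt\ln\dot w-\eta$.
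\item One transverse polarization with color along $n^a$ is exceptional. It has $k^2y=\dot w\,p_\parallel^2+\tilde w\,p_\perp^2$, where $\tilde w=\dot w+2\te\ddot w$ and both momenta have two components. Rescaling them gives the Jacobian $1/(\dot w\tilde w)$, and $\pat\Gt/\Gt$ averages to $\frac12\pt\ln(\dot w\tilde w)-\eta$.
\end{itemize}
With $m=1/(\dot w\tilde w)-1/\dot w^2$, the sum is\footnote{The sign of the term $\propto T_h-T_g$ follows from Eq.~\eqref{erg} and agrees with Eq.~(22) of \cite{BG}. It also agrees with the series coefficients of \cite{Gies}, although the propertime form there is printed with the opposite sign.}
\begin{align}
\pat w+(4-\eta)w-4\te\dot w=G\Big\{&\frac{2T_h(U)-\eta T_g(U)-(T_h-T_g)(U)\,\pt\ln\dot w}{\dot w^2}\nonumber\\
&-2S_h(\te)+(2\lambda-\eta)m+\frac c2\,\pt m\Big\}.
\label{flow}
\end{align}
We make no further approximation.

\section{Evaluation of the fixed-point equation}
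\label{fpe}

At a fixed point with $G\ne0$, we have $\eta=0$ and $\pat w=0$. Equation \eqref{flow} is then a third-order ordinary differential equation. It simplifies if $U$ is taken as the independent variable, with the unknowns
\begin{equation}
P=\dot w^2,\qquad s=\frac{d\ln P}{d\ln U}=1-\frac{\dot w}{\tilde w}.
\end{equation}
For $\te>0$ and $\dot w>0$, the condition $\ddot w>0$ is equivalent to $0<s<1$. Moreover,
\[
\te=\frac UP,\qquad m=-\frac sP,\qquad \te\partial_\te=\frac{U\partial_U}{1-s},\qquad
\te\partial_\te\ln\dot w=\frac{s}{2(1-s)} .
\]
The combination $q=w-\te\dot w$ obeys $dq/dU=-s/(2\sqrt P)$. Multiplying Eq.~\eqref{flow} by $P(1-s)/(2G)$, we find
\[
c\,U\frac{ds}{dU}=(1-s)\Big[P\Big(\frac{2q}G+S_h(U/P)\Big)-T_h(U)\Big]
-s\big[(T_h-T_g)(U)-cs-\lambda(1-s)\big].
\]
At $U=0$, this fixes the vacuum energy through $2q(0)/G=T_h(0)-S_h(0)$. Here $T_h(0)=3d_A\lambda$ and $T_g(0)=3d_A$.

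We now scale out the size of the group,
\begin{equation}
\delta=\frac1{3d_A+1},\qquad x=\frac{22}3C_A\,\delta\,U,\qquad
\eps=\frac{3}{22\,C_AG}=\frac{12\pi}{11\,C_A\alpha},\qquad H=(1-\delta)\lambda .
\label{scale}
\end{equation}
SU(2) has $\delta=1/10$, SU(3) has $\delta=1/25$, and all other simple groups have $0<\delta<1/25$. In particular, $H>2.16$. With primes denoting $x$ derivatives, the fixed-point equation becomes
\begin{equation}
xP'=sP,\qquad
\delta c\,xs'=(1-s)\rho-s\big[a-\delta cs-\delta\lambda(1-s)\big],
\label{sys}
\end{equation}
where
\begin{align}
\rho&=H(P-1)-V(x,P)-\eps PI,\qquad I(x)=\int_0^xsP^{-1/2}\,dx',\label{rho}\\
V&=\delta\big[T_h(U)-T_h(0)+P\big(S_h(0)-S_h(U/P)\big)\big],\qquad
a=\delta\,(T_h-T_g)(U).\nonumber
\end{align}
Conversely, let $P$ solve Eq.~\eqref{sys} with $P(0)=1$ and $s<1$. Then $\te=U/P$ increases with $x$, and $\dot w=\sqrt P$ defines a solution of the fixed-point equation.

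\head{Properties of the traces.}
Appendix \ref{sums} shows that $V$ and $a$ are smooth for $x\ge0$, $P>0$, and that
\begin{equation}
\partial_xV>0,\qquad a'(x)<0\quad(x>0).
\label{mono}
\end{equation}
It also gives, for $P\ge1$,
\begin{align}
&x-0.006\,x^2\le V\le x+\mu x^2,\label{Vb}\\
&a\le(1-\delta)c-\kappa x^2-K_0x^3,\qquad
a\ge(1-\delta)c-0.54\,x^2\quad(x\le1).\label{ab}
\end{align}
Here $K_0>0$ depends on the group, and
\begin{equation}
\mu=\frac{101}{180}\,\omega,\qquad\kappa=\frac{421}{180}\,\omega,\qquad
\omega=\frac{135}{968(1+5\delta)} .
\label{omega}
\end{equation}

\head{Solution at weak fields.}
Put $Y=\ln P$ and $\partial=x\,d/dx$, so that $s=\partial Y$. Separating the linear terms, Eq.~\eqref{sys} reads
\begin{equation}
(\delta\partial+1-\delta)(c\partial-\lambda)Y=-x+{\cal N}.
\label{lin}
\end{equation}
The remainder $\cal N$ is the sum of $-\eps(1-s)PI$ and a smooth function of $(x,Y,s)$ that vanishes to second order at the origin. The homogeneous solutions $x^{-3d_A}$ and $x^{\lambda/c}$ are not smooth, since $1<\lambda/c<2$. Because $\lambda-c=1$, every smooth solution has the form
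\[
Y=x+x^2\hat Y,\qquad s=x+x^2\hat s .
\]
On functions $x^2F(x)$, the inverses of the two factors in Eq.~\eqref{lin} act as
\[
F\mapsto\frac1\delta\int_0^1\tau^{1/\delta}F(\tau x)\,d\tau,\qquad
F\mapsto\frac1c\int_0^1\tau^{1-\lambda/c}F(\tau x)\,d\tau .
\]
Both maps are bounded on $C^j[0,x_0]$ for every $j$. They determine $\hat Y$, and also $\hat s$ through $cs=\lambda Y+(c\partial-\lambda)Y$.

The function ${\cal N}/x^2$ depends on the unknowns only through $x\hat Y$ and $x\hat s$. In the norm $\sum_{i\le j}x_0^i\sup|F^{(i)}|$, its Lipschitz constant is therefore $O(x_0)$. For small $x_0$, the contraction principle gives a unique solution, which depends continuously on $\eps$. Since $j$ is arbitrary and the system is regular for $x>0$, the solution is smooth.

Along this solution, $V=x+v_2x^2+O(x^3)$ with $-0.006\le v_2\le\mu$. The order $x^2$ of Eq.~\eqref{sys} then yields
\begin{equation}
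P=1+x-\beta x^2+O(x^3),\qquad
(1+\delta)(c-1)\,\beta=\frac\eps2+v_2-\delta(c-1).
\label{beta}
\end{equation}
The linear term of $P$ gives the value of $\ddot w_*(0)$ stated in Eq.~\eqref{shape}.

\section{Fixed-point coupling in $d=4$}
\label{shoot}

For $\eps\ge0$, let $(0,x_\eps)$ be the largest interval on which the smooth solution satisfies $0<s<1$. On this interval, $P$ increases, $P/x$ decreases and $0\le I\le x$. Hence the solution cannot diverge at finite $x$. If $x_\eps<\infty$, then $s(x_\eps)$ equals $0$ or $1$, and we write $\eps\in\Sigma_0$ or $\eps\in\Sigma_1$ accordingly.

We show that both sets are open, that small $\eps$ belong to $\Sigma_1$, and that large $\eps$ belong to $\Sigma_0$. Some intermediate value then belongs to neither. This is the usual topological form of the shooting argument.

\head{The two sets are open.}
By continuous dependence on $\eps$, it suffices to show that $s'(x_\eps)\ne0$. Suppose that $s'(x_\eps)=0$.

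If $s(x_\eps)=0$, then $P'=I'=0$ at this point. Differentiating Eq.~\eqref{sys} gives $\delta c\,xs''=-\partial_xV<0$, so $s<0$ just before $x_\eps$. If $s(x_\eps)=1$, differentiation gives $\delta c\,xs''=-a'>0$, so $s>1$ just before $x_\eps$. Both conclusions contradict the definition of $x_\eps$.

\head{Comparison.}
Let $P_0=1+x-\beta_0x^2+O(x^3)$ be a trial function. Define $s_0$ and $I_0$ from $P_0$ in the same way as $s$ and $I$ from $P$, and put $Q=xP_0'$ and $M=P_0-Q$. Insert $P_0$ into the second equation of \eqref{sys}, with given functions $\rho_0,a_0$ in place of $\rho,a$. The right-hand side minus the left-hand side is $E/P_0$, where
\begin{equation}
E=M\rho_0-Qa_0+\delta\Big[\lambda Q-c\,xQ'+(c-1)\frac{Q^2}{P_0}\Big].
\label{E}
\end{equation}

The nonlocal term in $\rho$ is controlled by an integration by parts,
\[
I=2\int_0^xP^{-1/2}dx'-2xP^{-1/2}.
\]
Fix $\eps_0>0$, put $J=2\int_0^xP_0^{-1/2}dx'$, and define
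\[
\Psi(x,P)=H(P-1)-\eps_0\big(PJ-2x\sqrt P\big).
\]
Then $\Psi(x,P_0)=H(P_0-1)-\eps_0P_0I_0$. Since $I\ge0$, we have for $x\le x_\eps$
\begin{equation}
\begin{aligned}
\eps\le\eps_0\ \text{ and }\ P\ge P_0\ \text{ on }[0,x]\quad&\Longrightarrow\quad\rho+V\ge\Psi(x,P),\\
\eps\ge\eps_0\ \text{ and }\ P\le P_0\ \text{ on }[0,x]\quad&\Longrightarrow\quad\rho+V\le\Psi(x,P).
\end{aligned}
\label{comp}
\end{equation}
On the right, $P$ may be replaced by $P_0$ wherever $\partial_P\Psi=H-\eps_0J+\eps_0xP^{-1/2}$ is positive between the two.

\head{Small $\eps$.}
We use the following parameters.
\begin{center}
\begin{tabular}{l|cccc}
&$\delta$&$\eps_0$&$\mu_0$&$\kappa_0$\\\hline
limit $d_A\to\infty$&$0$&$0.175$&$0.0783$&$0.271$\\
SU(3)&$1/25$&$0.21$&$0.0653$&$0.271$\\
SU(2)&$1/10$&$0.2$&$0.0522$&$0.217$
\end{tabular}
\end{center}
For $0<\delta<1/25$, we interpolate linearly between the first two rows. Since $\omega$ is convex and decreasing in $\delta$, we always have $\mu\le\mu_0$ and $\kappa\ge\kappa_0$. The numerical inequalities below are affine in the four entries, so only the three rows need to be checked.

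Let $0\le\eps\le\eps_0$, and choose
\[
P_0=1+x\Big(1-\frac u2\Big),\qquad u=\frac{5x}{6+5x},\qquad0\le x\le3 .
\]
This function is increasing and concave, with $\beta_0=5/12$ and $0<s_0<1$ for $x>0$. Concavity gives $P_0-1\ge Q$, and hence
\[
\Big[\frac{x(P_0-1)}{2P_0}\Big]'=\frac{P_0-1}{2P_0}+\frac{Q}{2P_0^2}
\ge\frac{Q(P_0+1)}{2P_0^2}\ge\frac{Q}{P_0^{3/2}}=I_0' .
\]
Thus $P_0I_0\le x(P_0-1)/2$. Moreover, $\partial_P\Psi\ge H-2\eps_0x>0$. As long as $P\ge P_0$, Eqs.~\eqref{Vb}, \eqref{ab} and \eqref{comp} therefore give
\begin{equation}
\rho\ge\rho_0:=\Big(H-\frac{\eps_0x}2\Big)(P_0-1)-x-\mu_0x^2,\qquad
a\le a_0:=(1-\delta)c-\kappa_0x^2 .
\label{low}
\end{equation}
Appendix \ref{poly} shows that $E>0$ on $(0,3]$ and that $\beta<5/12$.

The latter implies $s>s_0$ for small $x$. Suppose that $s=s_0$ for the first time at some $x\le\min(3,x_\eps)$. Up to this point $P\ge P_0$, so $\delta c\,x(s-s_0)'\ge E/P_0>0$ there. This is impossible at a first contact from above. Hence $s>s_0>0$ up to $\min(3,x_\eps)$.

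It remains to exclude $x_\eps>3$. The ratio $\rho_0/x$ decreases with $x$. At $x=3$, it equals
\[
\frac9{14}\Big(H-\frac32\eps_0\Big)-1-3\mu_0,
\]
which exceeds $0.14$, $0.08$ and $0.04$ in the three rows. So $\rho\ge0$ on $[0,3]$. Since $\lambda>c$, Eq.~\eqref{sys} now gives
\[
\delta c\,x(\ln s)'\ge\delta c-a\ge\kappa_0x^2-(1-2\delta)c .
\]
Integration from $12/5$ to $3$ yields
\[
\delta c\,\ln\frac{s(3)}{s(12/5)}\ge1.62\,\kappa_0-(1-2\delta)\,c\ln\frac54>0.1 .
\]
We have $s(12/5)>s_0(12/5)=20/39$ and $0.1/(\delta c)\ge1/c>0.71>\ln(39/20)$. It follows that $s(3)>1$, a contradiction. Therefore
\begin{equation}
[0,\eps_0]\subset\Sigma_1 .
\label{S1}
\end{equation}

\head{Large $\eps$.}
Let $\eps\ge2$. We apply Eq.~\eqref{comp} with the value $2$ in place of $\eps_0$ and with
\[
P_0=1+x-\frac{x^2}2,\qquad0\le x\le1 .
\]
Here $Q=x-x^2$, $0\le s_0\le1/4$ and $s_0(1)=0$. Since $P_0$ increases from $1$ to $3/2$,
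\[
I_0\le\frac16,\qquad xP_0^{-1/2}\le\sqrt{2/3},\qquad
P_0I_0\ge P_0^{-1/2}\int_0^xQ\,dx'\ge0.816\Big(\frac{x^2}2-\frac{x^3}3\Big).
\]
For $P\le P_0$, this implies $\partial_P\Psi\ge H-2(I_0+xP_0^{-1/2})>2.16-1.97>0$. As long as $P\le P_0$, we thus have
\begin{equation}
\begin{aligned}
\rho&\le\rho_0:=H\Big(x-\frac{x^2}2\Big)-x+0.006\,x^2-1.632\Big(\frac{x^2}2-\frac{x^3}3\Big),\\
a&\ge a_0:=(1-\delta)c-0.54\,x^2 .
\end{aligned}
\label{up}
\end{equation}
Appendix \ref{poly} shows that now $E<0$ on $(0,1]$.

Equation \eqref{beta} gives $\beta>2>\beta_0$, so $s<s_0$ for small $x$. At a first contact we would have $\delta c\,x(s-s_0)'\le E/P_0<0$, which is impossible. Hence $s$ stays below $s_0$ and reaches zero before $x=1$:
\begin{equation}
[2,\infty)\subset\Sigma_0 .
\label{S0}
\end{equation}

\head{The global solution.}
The half-line $\eps\ge0$ is not the union of two disjoint, nonempty open sets. There is therefore a value $\eps_*$ with $x_{\eps_*}=\infty$. By Eqs.~\eqref{S1} and \eqref{S0}, every such value lies between the tabulated $\eps_0$ and $2$.

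We must still show that this solution covers all $\te$. For $x\ge1$, we have $P\le P(1)x$ and $I\le x$. Together with Eq.~\eqref{Vb}, this gives $\rho\ge-Kx^2$ for some $K>0$. Equations \eqref{sys} and \eqref{ab} then imply, for large $x$,
\[
\delta c\,xs'\ge-Kx^2+K_0x^3s .
\]
Suppose that $s>2K/(K_0x)$ at one such point. Then $s$ increases there, so the inequality persists. It follows that $\delta c\,s'\ge K_0x^2s/2$ from then on, which contradicts $s<1$.

Hence $s=O(1/x)$, and $\ln P=\int s\,dx/x$ converges. So $\te=U/P\to\infty$, and $\dot w_*=\sqrt P$ increases to a finite limit. This proves the existence statement and Eq.~\eqref{shape}.

Conversely, any smooth global fixed point with $\ddot w_*>0$ yields a solution of Eq.~\eqref{sys} with $x_\eps=\infty$. By Eq.~\eqref{scale}, its coupling satisfies
\[
\frac{6\pi}{11\,C_A}<\alpha_*<\frac{12\pi}{11\,\eps_0C_A}.
\]
Inserting $\eps_0\ge0.175$ in general, $\eps_0=0.2$ for SU(2) and $\eps_0=0.21$ for SU(3) gives Eq.~\eqref{bounds}. The theorem is proved.

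\section{The role of the spectral adjustment and of strong fields}
\label{role}

The terms $\sim\pat\Gt$ are essential. If they are dropped from Eq.~\eqref{erg}, as in \cite{RW}, the second equation of \eqref{sys} reduces to $\rho=-\delta\lambda s$. A global solution with $0<s<1$ would then satisfy $V\le HP+\delta\lambda=O(x)$. But $n_h(b)\ge b^3$, so $V$ grows at least like $x^{3/2}$. Without the spectral adjustment, there is thus no global fixed point with $\ddot w>0$.

Strong fields are equally essential. Write $w_i=\partial_\te^iw(0)$, with $w_1=1$. For $i\ge1$, the order $\te^i$ of Eq.~\eqref{flow} is
\begin{equation}
\pat w_i+(4-4i-\eta)w_i=G\Big\{F_i-(3d_A+i)\big[c\pat+4(\lambda-ic)-2\eta\big]w_{i+1}\Big\}.
\label{tower}
\end{equation}
Here $F_1=(44/3-7\eta)C_A$, and $F_i$ is a polynomial in $\eta$, in $w_2,\dots,w_i$ and in their first $t$ derivatives. Note that $\lambda-ic\neq0$ for every $i$. With $\pat=\eta G\partial_G$, this hierarchy has a unique formal power series solution in which $\eta$ and all $w_{i\ge2}$ are $O(G)$. It begins with the one-loop result $\eta=-\frac{44}3C_AG+\dots$.

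We claim that the hierarchy has solutions for all $t$ that connect this perturbative series to the Taylor coefficients of $w_*$. By Borel's lemma, we can choose a smooth function $\eta(G)$ that has the perturbative Taylor series, is negative on $(0,G_*)$ and has a simple zero at $G_*$. Then $G(t)$ runs from $G_*$ at $t=-\infty$ to $0$ at $t=+\infty$. We read the $i$th equation of \eqref{tower} as a linear equation for $w_{i+1}$ and solve these equations in turn.

The homogeneous solution is $G^{2/c}e^{-4(\lambda-ic)t/c}$. Since $\pat(1/G)$ is bounded, $G(t)/G(t')\le1+K|t-t'|$ for all $t,t'$. Integrating from $-\infty$ for $i=1$, and from $+\infty$ for $i\ge2$, therefore gives a Green's function that decays exponentially in $|t-t'|$. It maps sources of order $G^j$ to solutions of order $G^j$, and it preserves the existence of a limit at $t=-\infty$.

Subtracting a finite part of the perturbative series shows that $w_{i+1}$ has this series as its ultraviolet expansion. By the equation itself, both properties extend to the $t$ derivatives of $w_{i+1}$, so the induction continues. The infrared limits solve the stationary form of Eq.~\eqref{tower}. Its solution at given $G_*$ is unique, and hence consists of the Taylor coefficients of $w_*$.

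The same construction works with any positive number in place of $G_*$. So the fixed point is compatible with asymptotic freedom to all orders in the weak-field expansion, but this expansion alone cannot locate it. The restriction \eqref{bounds} comes from the existence of $w_*$ at strong fields. We do not claim that the formal trajectories just constructed sum to global solutions of Eq.~\eqref{flow}.

\section{Conclusions}

The complete $W_k(F^2)$ flow with the spectrally adjusted exponential cutoff has an interacting scaling solution for every compact simple gauge group. Its dimensionful Lagrangian tends to a finite multiple of $F^2$ as $k\to0$. At the fixed point, the one-loop term in $\eta$ is canceled by the coupling $w_2$, which was set to zero in \cite{Gies,Gies2,BG}.

The earlier values $\alpha_*\simeq11.3$ for SU(2) and $\alpha_*\in[5.7,9.7]$ for SU(3) lie above our upper bounds. This agrees with the expectation in \cite{Gies} that higher operators lower $\alpha_*$. The scaling $\alpha_*\sim1/N$ was noted there from a comparison of two groups. Up to bounded factors, it now holds for all $N$, and as $1/C_A$ for all simple groups.

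Other studies of the Yang-Mills effective Lagrangian use Landau-gauge propagators as input \cite{EGP,Horak}. They address gluon condensation and do not construct a self-consistent scaling solution. In nonlinear electrodynamics, evidence was found for a continuum of global fixed functions labeled by the anomalous dimension \cite{GS}. In the present case $\eta$ has to vanish, and global existence constrains the coupling instead.

Several questions remain. We have bounded $\alpha_*$ without computing it. Uniqueness, infrared stability and the dependence on the cutoff shape are open, as is a connection to the ultraviolet that holds at all field strengths. Finally, the identification of the classical and background fields and the neglect of the modified Ward identities are inherited from \cite{RW,Gies}. Their effect on the fixed point is not controlled here.

\section*{Appendices}
\appendix

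\section{Color factors}
\label{color}

Averaging over $n^a$ removes all traceless symmetric invariant tensors. The numbers $\tau_j=\langle{\rm tr}\,(n^aT^a)^{2j}\rangle$ are therefore the color factors defined in \cite{Gies}. Clearly $\tau_0=d_A$ and $\tau_1=C_A$. The average of $n^an^bn^cn^d$ is the sum of the three pairings divided by $d_A(d_A+2)$. With $T^aT^bT^a=\frac12C_AT^b$, this gives
\begin{equation}
\tau_2=\frac{5\,C_A^2}{2(d_A+2)},\qquad\text{and hence}\qquad\delta\,\tau_2U^2=\omega x^2 .
\end{equation}

For higher $j$, we use the matrix Khintchine inequality \cite{Buch} and recall its short proof \cite{Tropp}. Let $X=\gamma_aT^a$ with independent standard Gaussians $\gamma_a$. Integration by parts gives
\[
\mathbb E\,{\rm tr}X^{2j}=\sum_a\sum_{i=0}^{2j-2}\mathbb E\,{\rm tr}\,(T^aX^iT^aX^{2j-2-i})
\le(2j-1)\,C_A\,\mathbb E\,{\rm tr}X^{2j-2}.
\]
The inequality is the weighted arithmetic-geometric mean inequality in an eigenbasis of $X$. Since $\mathbb E\,{\rm tr}X^{2j}=\tau_j\,\mathbb E|\gamma|^{2j}\ge\tau_jd_A^j$, we obtain
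\begin{equation}
\tau_j\le(2j-1)!!\;d_A\,(C_A/d_A)^j .
\label{khin}
\end{equation}

For SU(3), every fixed direction $n^a$ has the same $\tau_1$ and $\tau_2$. It also satisfies Eq.~\eqref{khin}, because $|\nu_l|\le1$. The theorem thus holds as well for each of the directions used in \cite{Gies,BG}.

\section{Spectral sums}
\label{sums}

In this appendix, primes denote derivatives with respect to $\xi=b^2$, and $\ell_f=3\sigma_f+n_f$. From Eq.~\eqref{landau},
\[
\sigma_g=\frac b{\sinh b},\qquad n_g=4b\sinh b,\qquad n_h=4b\int_0^b\frac y2\coth\frac y2\,dy .
\]
These functions are analytic at $\xi=0$. For $\sigma_h$, the Euler-Maclaurin formula gives an expansion in powers of $\xi$. It may be differentiated termwise, because $b\,\partial_b$ produces a sum of the same type. So $\sigma_h$ is smooth on $\xi\ge0$, with $\sigma_h(0)=\lambda$.

The product formula for $\sinh$ shows that $\sigma_g=\mathbb E\,e^{-\Lambda\xi}$, where $\Lambda$ is a sum of independent exponential variables with means $1/(\pi j)^2$. In particular, $\mathbb E\Lambda=1/6$ and $\mathbb E\Lambda^2=7/180$, and the Taylor polynomials of $\sigma_g$ bound it alternately from above and below. Writing $h(y)=\sum_{j\ge1}ye^{-jy}$, we find
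\[
\sigma_h=2\sum_{j\ge1}\mathbb E\Big[\Big(\frac1{j^3}+\frac{\Lambda\xi}j\Big)e^{-\Lambda j^2\xi}\Big],\qquad
\sigma_h'=-\mathbb E\big[\Lambda\,\phi(\Lambda\xi)\big],\qquad
\phi(z)=2z\sum_{j\ge1}je^{-zj^2}.
\]
The bound $2zj\,e^{-zj^2}\le e^{-zj(j-1)}-e^{-zj(j+1)}$ telescopes to $\phi\le1$. For a lower bound, apply the trapezoidal rule to $te^{-zt^2}$. Its error is at most $1/8$ of the total variation of the derivative, which is $1+4e^{-3/2}<2$. This gives $\phi\ge1-z/2$.

Together with $1\le\frac y2\coth\frac y2\le1+y^2/12$, we obtain
\begin{equation}
\sigma_h'<0,\qquad-\frac16\le\sigma_h'\le-\frac16+\frac{7\xi}{360},\qquad
\frac72\le\ell_h'\le\frac72+\frac{101\,\xi}{360}.
\label{hb}
\end{equation}
For the function $g$, we have $\ell_g'\ge\frac72+\frac43\xi$ and
\begin{equation}
\frac{137}{5040}\,\xi^3\le\ell_g-3-\frac72\xi-\frac{29}{40}\xi^2\le4\sum_{j\ge3}\frac{\xi^j}{(2j-1)!}.
\label{gb}
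\end{equation}

Now set $\xi=2\nu_l^2U$, sum over $l$ and average. Since $\delta\tau_1U=3x/22$, Eq.~\eqref{hb} gives
\[
\frac{21x}{22}\le\delta\big[T_h(U)-T_h(0)\big]\le\frac{21x}{22}+\mu x^2,\qquad
\frac x{22}-\frac{7\omega x^2}{180}\le\delta\big[S_h(0)-S_h(U)\big]\le\frac x{22}.
\]
As $7\omega/180<0.006$, this proves Eq.~\eqref{Vb}. The signs of $\sigma_h'$, $\ell_h'$ and $\ell_h'-\ell_g'$ give Eq.~\eqref{mono}. The upper bound in Eq.~\eqref{ab} follows from $\frac{29}{40}-\frac{101}{720}=\frac{421}{720}$ and $\tau_3>0$.

For the lower bound, put $z=C_AU/d_A$. Since $\delta d_A\ge3/10$, we have $z\le5x/11$. Equations \eqref{khin}, \eqref{hb} and \eqref{gb} then give, for $x\le1$,
\[
(1-\delta)c-a\le\frac{29}{10}\,\omega x^2+\frac{12x}{11}\,(e^z-1-z)\le(0.405+0.132)\,x^2 .
\]

\section{Comparison functions}
\label{poly}

All decimals are rounded in the direction that weakens the inequality.

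\head{Small $\eps$.}
With $v=1-u$, the trial function has
\[
x=\frac{6u}{5v},\qquad Q=\frac x2(1+v^2),\qquad M=1+\frac35u^2,\qquad xQ'=Q-\frac56x^2v^3 .
\]
Insert these and Eq.~\eqref{low} into Eq.~\eqref{E}. Dropping the positive term $\propto Q^2$ and using $(1+v^2)/v\ge2+u^2$, we find
\begin{align*}
\frac E{x^2}\ge{}&\frac5{12}v(cv-1)+\frac{uv}2\Big(c-\frac{\lambda u}2\Big)
-\Big(1+\frac35u^2\Big)\Big(\mu_0+\eps_0\frac{2-u}4\Big)\\
&+\frac35\kappa_0(2u+u^3)+\delta v\Big[\frac56cv^2-\frac5{12}\lambda v-\frac\lambda4u(2-u)\Big].
\end{align*}
The right-hand side is a cubic $\sum_ip_iu^i$. For the three rows of the table in Sect.~\ref{shoot}, its coefficients are at least as follows.
\begin{center}
\begin{tabular}{c|rrrr}
$\delta$&$p_0$&$p_1$&$p_2$&$p_3$\\\hline
$0$&$0.002$&$0.317$&$-0.818$&$0.789$\\
$1/25$&$0.004$&$0.217$&$-0.648$&$0.724$\\
$1/10$&$0.033$&$-0.012$&$-0.379$&$0.584$
\end{tabular}
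\end{center}
In the first two rows, $p_0>0$ and $p_2^2<4p_1p_3$, so the cubic is positive for $u\ge0$. In the third row, $u(u-0.45)^2\ge0$ bounds the cubic from below by $0.033-0.131u+0.146u^2$, whose discriminant is negative. Hence $E>0$.

Finally, $p_0=\frac5{12}(1+\delta)(c-1)-\mu_0-\eps_0/2$. By Eq.~\eqref{beta}, its positivity implies $\beta<5/12$ for all $\eps\le\eps_0$.

\head{Large $\eps$.}
Here $M=1+x^2/2$, $xQ'=x-2x^2$ and $Q^2/P_0\le x^2(1-x)^2$. Equations \eqref{E} and \eqref{up} give
\[
\frac E{x^2}\le-0.607+1.787x-1.546x^2+0.272x^3+\delta\,(0.607-2.010x+1.006x^2).
\]
For $x\le1$, the inequality $(1-x)(x-0.7)^2\ge0$ means $x^3\le2.4x^2-1.89x+0.49$. The right-hand side is therefore at most
\[
-0.473+1.273x-0.893x^2\quad(\delta=0),\qquad
-0.413+1.072x-0.792x^2\quad(\delta=1/10).
\]
Both discriminants are negative. Since the bound is affine in $\delta$, we have $E<0$ on $(0,1]$ for all $0\le\delta\le1/10$.

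\end{document}
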